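\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\lam{\lambda}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Prob{\mathbb{P}}
\def\Leb{\mathcal{L}}
\def\Ak{\mathcal{A}}
\def\Bk{\mathcal{B}}
\def\Fk{\mathcal{F}}
\def\Gk{\mathcal{G}}

\begin{document}

\title{Small gaps in finite Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the pigeonhole principle, two of the $2^N$ sums $\sum_{i<N}a_i\lam^i$, $a_i\in\{0,1\}$, are $O(2^{-N})$ apart. Benjamini and Solomyak suggested that for a typical $\lam$ the smallest gap is $o(2^{-N})$. We prove that for almost every $\lam\in(1/2,1)$ it is eventually at most $(2+c)^{-N}$, with $c=c(\lam)>0$, and we obtain the same improvement for polynomials of any bounded height. Near $\lam=1/2$ we reach $2.39^{-N}$. A Kakeya-type estimate for plane curves takes the place of transversality. We also show that the averaged pair correlation bound of Benjamini and Solomyak does not extend to all parameters: it fails at the reciprocal of Lehmer's number.
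\end{abstract}

\maketitle

\section{Introduction}

A standard way to test the randomness of a deterministic sequence is to compare its spacings with those of independent random points. The smallest spacing is a particularly delicate test, since it depends on scales far below the average one; see \cite{BBRR,Ru} for two arithmetic examples. In this paper we study it for the sets
$$
A_N(\lam)=\Bigl\{\sum_{i=0}^{N-1}a_i\lam^i:\ a_i\in\{0,1\}\Bigr\},\qquad \tfrac12<\lam<1,
$$
whose $2^N$ points are counted with multiplicity. The uniform measure on $A_N(\lam)$ converges to the Bernoulli convolution $\nu_\lam$. The smallest gap is
$$
g_N(\lam)=\min\bigl\{|u(\lam)|:\ u\neq0 \mbox{ has degree $<N$ and coefficients in }\{0,\pm1\}\bigr\}.
$$

Much is now known about the limit $\nu_\lam$; see \cite{So,PS,Ho,Sh,Va}, and \cite{KK,OAI} for recent work. Lower bounds for $g_N$ are central to that theory. Exponential separation, the hypothesis in \cite{Ho,Sh}, means that $g_N(\lam)\ge C^{-N}$ for infinitely many $N$.

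The local statistics of $A_N(\lam)$ were first considered by Benjamini and Solomyak \cite{BS}, who conjectured that, after rescaling, they are Poissonian for almost every $\lam$. They studied the pair correlation
$$
R_2(s,\lam,2^N)=2^{-N}\,\#\bigl\{(x,y)\in A_N(\lam)^2:\ x\ne y,\ |x-y|\le s2^{-N}\bigr\}
$$
(we omit their normalizing factor $1-\lam$) and proved that
\begin{equation}\label{eq-BS}
\int_I R_2(s,\lam,2^N)\,d\lam\le C_Is\qquad\mbox{for compact intervals } I\subset(\tfrac12,0.668).
\end{equation}
This is the range in which transversality is known: power series with coefficients $0,\pm1$ have no double zeros there \cite{ShS}. In the same range their argument gives $g_N(\lam)\ge 3^{-N}N^{-2}$ for a.e.\ $\lam$ and large $N$, and Baker \cite{Ba} obtained Khintchine-type theorems for approximation by the points of $A_N(\lam)$.

In the other direction there is the pigeonhole bound $g_N(\lam)=O(2^{-N})$. It is attained when $1/\lam$ is a Garsia number, for instance $\sqrt2$; see \cite{Ga}. Benjamini and Solomyak expected that $g_N(\lam)=o(2^{-N})$ for a typical $\lam$, but we know of no published improvement on the pigeonhole bound for a set of parameters of positive measure. They also asked whether (\ref{eq-BS}) holds on all of $(\frac12,1)$.

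We answer both questions. The pigeonhole bound is typically wrong by an \emph{exponential} factor, throughout $(\frac12,1)$ (Theorems \ref{th-main} and \ref{th-explicit}), whereas (\ref{eq-BS}) does not extend (Theorem \ref{th-lehmer}). The first statement is in contrast with the classical setting of fixed degree and growing height. There, by Sprind\v{z}uk's theorem \cite{Sp}, the pigeonhole exponent is the correct one at almost every point.

There are two obstacles. First, an average over $\lam$ does not show that small gaps occur for \emph{most} $\lam$, and the usual second moment argument would need the correlations between zeros of different $\{0,\pm1\}$ polynomials at distances below $2^{-N}$. Second, outside the transversality range the graphs of $\lam\mapsto\sum a_i\lam^i$ can be tangent, and tangencies really can dominate averages. Our proofs avoid the first problem and remove the tangencies explicitly.

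We do not determine the exact order of $g_N$, which we expect to be $3^{-N+o(N)}$, and we do not address the Poisson conjecture itself.

\section{Results}

We allow any number $m\ge2$ of digits. Let $\Ak_N$ be the set of polynomials of degree less than $N$ with coefficients in $\{0,\dots,m-1\}$, and put
$$
g_N(\lam)=\min\{|a(\lam)-b(\lam)|:\ a,b\in\Ak_N,\ a\ne b\}.
$$
This is the smallest absolute value at $\lam$ of a nonzero integer polynomial of degree less than $N$ and height less than $m$. Lebesgue measure is denoted by $\Leb$.

\begin{theorem}\label{th-main}
Let $m\ge2$ and let $I\subset(1/m,1)$ be a compact interval. There is $\theta>0$ such that, for all large $N$,
\begin{equation}\label{eq-main}
\Leb\{\lam\in I:\ g_N(\lam)>m^{-N}e^{-\theta N}\}\le e^{-\theta N}.
\end{equation}
For all $\lam\in I$ outside a set of Hausdorff dimension less than one, $g_N(\lam)\le 2m^{-N}e^{-\theta N}$ for all sufficiently large $N$.
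\end{theorem}

{\bf Remark.} Garsia numbers show that the exceptional set is not empty. The range is optimal, since $g_N(\lam)\ge c_\lam\lam^N$ for $\lam\le 1/m$, and then the sums are as well separated as their last digits allow.

\medskip

The constant $\theta$ that comes out of the proof is small. For $m=2$ and moderate $\lam$, a second argument gives a substantial gain.

\begin{theorem}\label{th-explicit}
For a.e.\ $\lam\in(\frac12,0.668)$, every
$$
\sigma<\sqrt{\log3\cdot\log(1/\lam)}
$$
and all sufficiently large $N$, there is a polynomial $u$ of degree less than $N$, with coefficients in $\{0,\pm1\}$ and $u(0)=1$, such that $|u(\lam)|\le e^{-\sigma N}$. In particular, $g_N(\lam)\le e^{-\sigma N}$ when $m=2$.
\end{theorem}

{\bf Remarks.} 1. This beats the pigeonhole bound for $\lam<0.6457$. As $\lam\to\frac12$, the limit for $e^\sigma$ tends to $2.393\ldots$.

2. By transversality, $u$ has a zero within $O(e^{-\sigma N})$ of $\lam$. So this is also a rate at which typical numbers are approximated by zeros of $\{0,\pm1\}$ polynomials, in every large degree.

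\medskip

Our last result shows that the restriction on $I$ in (\ref{eq-BS}) cannot be dropped. Recall that the Mahler measure of an algebraic integer is the product of the moduli of its conjugates outside the unit circle.

\begin{theorem}\label{th-lehmer}
Let $\beta\in(1,2)$ be an algebraic integer of degree $D$ and Mahler measure $M<2^{1/4}$. If $1/\beta$ is an interior point of $I\subset(\frac12,1)$ and $s>0$, then for some $c>0$ and all large $N$,
$$
\int_IR_2(s,\lam,2^N)\,d\lam\ge c\,N^{-4D}\bigl(\sqrt2/M^2\bigr)^N .
$$
\end{theorem}

{\bf Remark.} Lehmer's number $\beta=1.17628\ldots$ has $M=\beta<2^{1/4}=1.18920\ldots$. Thus the average grows exponentially on every interval around $0.8501\ldots$. The numbers $\beta^{1/k}$ also satisfy the hypothesis, so such parameters accumulate at $1$.

\medskip

Here is the plan for Theorem \ref{th-main}. We first show that, for most $\lam$, all near tangencies among about $m^n$ graphs disappear once an exponentially small fraction of them is deleted. This rests on a theorem of Zahl \cite{Za}; the use of curve tangency bounds in projection problems goes back to K\"aenm\"aki, Orponen and Venieri \cite{KOV}. The remaining graphs give almost orthogonal exponentials, as in the transversality arguments of \cite{So,PS}. We then count small values of polynomials with weights whose Fourier transform \emph{changes sign}, in the spirit of Delsarte's linear programming method \cite{De}. Weights with a nonnegative transform would only return the pigeonhole bound.

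\section{Proofs}

Fix $m$ and $I$, an interval $I'=[\lam_-,\lam_+]\subset(1/m,1)$ containing $I$ in its interior, and an integer $L\ge m-1$. Constants $C$ may depend on these data, and $n$ is always large. We write $e(t)=e^{2\pi it}$. The \emph{order} of a nonzero polynomial is the least exponent that occurs in it.

Let $\nu^n_\lam$ be the distribution of $a(\lam)$ for $a$ uniform in $\Ak_n$, and let $\nu_\lam=\lim\nu_\lam^n$. Given a small parameter $c>0$, call $\lam\in I$ \emph{$n$-regular} if $\nu_\lam(B(x,r))\le e^{cn}r$ for all $x$ and all $r\ge\lam^n$. For such $\lam$,
\begin{equation}\label{eq-reg}
\nu_\lam^\ell(B(x,r))\le Ce^{cn}r\qquad\mbox{for }\ell\le n,\ r\ge\lam^\ell .
\end{equation}

We begin with a standard substitute for transversality; compare the higher order transversality in \cite{Ho}.

\begin{lemma}\label{lem-remez}
There is $k_0\ge1$ with the following property. Let $u\ne0$ be an integer polynomial of order $i$, degree at most $2n$ and height at most $L$. Let $J\subset I'$ be an interval with $|J|\le1/n$. Then

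{\bf (a)} $\sup_J|u|\ge C^{-1}\lam^i|J|^{k_0}$ for every $\lam\in J$;

{\bf (b)} if $u$ is not constant, $\Leb\{\lam\in J:\ |u'(\lam)|\le t\sup_J|u'|\}\le Ct^{1/k_0}|J|$ for all $t>0$.
\end{lemma}

\begin{proof}
Each of $u$ and $u'$, if nonzero, is a monomial times a polynomial $v=\sum v_lz^l$ with $|v_0|\ge1$ and $|v_l|\le L(l+1)$. The monomial varies by a bounded factor on $J$. Fix $\lam_+<r_1<r_2<1$. By Jensen's formula the number of zeros of $v$ in $|z|\le r_1$ is at most some $k_0$. Let $\Pi$ be the monic polynomial with these zeros. The function $v/\Pi$ is bounded on $|z|\le r_2$, has no zeros in $|z|\le r_1$, and has modulus at least one at $0$. By Harnack's inequality, $|v|$ and $|\Pi|$ are comparable on $I'$. Now apply the inequalities of Chebyshev and Remez to $\Pi$.
\end{proof}

The next lemma says that at a coarse scale, sums which are close usually have different derivatives. Below, $\Prob$ refers to $u=a-b$ with $a,b$ independent and uniform in $\Ak_n$, and
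$$
T_\eta(\lam)=\Prob\bigl(|u(\lam)|\le\eta,\ |u'(\lam)|\le\eta\bigr).
$$

\begin{lemma}\label{lem-coarse}
There is $\gamma\in(0,1)$, independent of $c$, such that for $\lam_+^n\le\eta\le e^{-\sqrt n}$ the integral of $T_\eta$ over the $n$-regular parameters is at most $e^{cn}\eta^{1+\gamma}$.
\end{lemma}

\begin{proof}
Let $i_0=\lfloor\frac12\log_m(1/\eta)\rfloor$. By (\ref{eq-reg}), the pairs $a,b$ whose first $i_0$ coefficients agree contribute at most $Ce^{cn}\eta(m\lam_-)^{-i_0}$ to $T_\eta(\lam)$. This is acceptable, because $m\lam_->1$.

For the other pairs, $u$ has order $i<i_0$, so $\lam^i\ge\eta^{1/2}$. Suppose $|u(\lam)|\le\eta$, and let $J\subset I'$ be the largest dyadic interval containing $\lam$ on which $|u|\le2\eta$. Since $u'$ is bounded, $|J|\ge\eta/C$, and Lemma \ref{lem-remez}(a) gives $|J|\le C\eta^{1/(2k_0)}$. On the dyadic parent of $J$ the function $|u|$ exceeds $2\eta$, so $\sup|u'|\ge\eta/(2|J|)$ there. By Lemma \ref{lem-remez}(b), the part of $J$ where $|u'|\le\eta$ has measure at most $C|J|^{1+1/k_0}$.

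On the other hand, if a given dyadic interval $J$ contains an $n$-regular point, then $\Prob(|u|\le2\eta\mbox{ on }J)\le Ce^{cn}\eta$ by (\ref{eq-reg}). Summing over all $J$, of $O(\log(1/\eta))$ possible lengths, gives at most $Ce^{cn}\eta^{1+1/(2k_0^2)}\log(1/\eta)$.
\end{proof}

To reach the scale $m^{-n}$ we need the following case of the main estimate in \cite[\S1.4]{Za}.

\begin{theorem}[Zahl]\label{th-zahl}
Let $d\ge1$ and $C_0,\eps>0$, and let $\delta$ be sufficiently small. Let $\Fk$ be a finite set of polynomials of degree at most $d$ with coefficients in $[-C_0,C_0]$. Suppose that every ball of radius $r\ge\delta$ in $C^d[-1,1]$ contains at most $r/\delta$ of them. Then
$$
\int_{\R^2}\Bigl(\sum_{f\in\Fk}{\bf 1}_{f^\delta}\Bigr)^{1+1/d}\le\delta^{1-\eps}\,\#\Fk,
$$
where $f^\delta$ is the $\delta$-neighborhood of the graph of $f$ over $[-1,1]$.
\end{theorem}

We deduce that such graphs rarely come much closer than $\delta$. Let $\|f\|$ be the largest modulus of a coefficient of $f$.

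\begin{lemma}\label{lem-rare}
Let $\Fk$ be a finite set of polynomials of degree at most $d$ with $\|f\|\le C_0$, and let $\delta$ be small. Suppose that $\#\{g\in\Fk:\|g-f\|\le r\}\le r/\delta$ for all $f\in\Fk$ and $r\ge\delta$. Then for $T\ge1$ and $\eps>0$,
$$
\sum_{f\in\Fk}\Leb\bigl\{s\in[-1,1]:\ \exists\, g\in\Fk\setminus\{f\},\ |f(s)-g(s)|\le\delta/T\bigr\}
\le C\delta^{-\eps}\,T^{-\frac1{d(d+1)}}\,\#\Fk,
$$
where $C$ depends on $d,C_0,\eps$.
\end{lemma}

\begin{proof}
Distinct $f,g\in\Fk$ satisfy $\|f-g\|>\delta$. Hence $\sup_{[-1,1]}|f-g|>\delta'$, where $\delta'=c_d\delta$ and $0<c_d\le\frac14$. We may assume $\delta/T\le\delta'/2$. Put $M_f(s)=\#\{g:|f(s)-g(s)|\le\delta'\}$. A point $(s,y)$ with $|y-f(s)|<\delta'$ lies in at least $M_f(s)$ of the sets $g^{2\delta'}$. So Theorem \ref{th-zahl}, at the scale $2\delta'$, gives
$$
\sum_f\int_{-1}^1M_f^{1/d}\,ds\le C\delta^{-\eps}\#\Fk .
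$$
Thus the points with $M_f(s)>K$ contribute at most $C\delta^{-\eps}K^{-1/d}\#\Fk$.

Now let $M_f(s)\le K$ and $|f(s)-g(s)|\le\delta/T$ with $g\neq f$. Let $J$ be the largest dyadic subinterval of $[-1,1]$ containing $s$ on which $|f-g|\le\delta'$. Then $|J|\ge\delta/C$ and $J\ne[-1,1]$. By the Remez inequality on the parent of $J$, the part of $J$ where $|f-g|\le\delta/T$ has measure at most $CT^{-1/d}|J|$. For given $f$ and $J$ at most $K$ polynomials $g$ arise, since $J$ contains a point where $M_f\le K$. Summing over $J$ gives at most $CKT^{-1/d}\log(1/\delta)$ for each $f$. Take $K=T^{1/(d+1)}$.
\end{proof}

Let $\Gk=\Gk(n,j)$ be the set of polynomials $a(x)+\sum_{i=n}^{n+j-1}v_ix^i$ with $a\in\Ak_n$ and $v_i\in\{0,\dots,L\}$. Thus $\#\Gk=m^n(L+1)^j$ and $\Gk(n,0)=\Ak_n$.

\begin{proposition}\label{prop-delete}
There is $\kappa\in(0,\frac14\log m]$ such that the following holds for every sufficiently small $c\in(0,\kappa]$, all large $n$ and $0\le j\le cn$. There is a set $G(n,j)\subset I$ which contains all $n$-regular parameters except for a set of measure at most $e^{-cn}$. For each $\lam\in G(n,j)$ one can delete at most $e^{-cn}\#\Gk$ members of $\Gk$ so that no two distinct remaining members $f,g$ satisfy
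\begin{equation}\label{eq-tangent}
|f(\lam)-g(\lam)|\le m^{-n}e^{cn}\quad\mbox{and}\quad|f'(\lam)-g'(\lam)|\le e^{-\kappa n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha=\log m/\log(1/\lam_-)>1$, and choose $B\ge2$ with $(\alpha-1)B\ge\alpha k_0+4$. Choose $\kappa$ so that $\eta=e^{-\kappa n}$ satisfies $\eta^{B+2}\ge\lam_+^n$; in particular $\eta^4\ge m^{-n}$. Then choose an integer $d$ with $\eta^d\le m^{-n}$. These constants do not depend on $c$ or $n$. By taking $c$ small we can make $e^{cn}$ and $(L+1)^j$ smaller than any prescribed positive power of $1/\eta$. Put
$$
\delta=(\#\Gk)^{-1}\eta^{-2-\gamma/4},\qquad\mbox{so that}\quad\eta^{d-1}\le\delta\le\eta .
$$

\emph{Step 1: coarse scales.} Call $\lam_0$ \emph{good} if it is $n$-regular and $T_{n^2\eta}(\lam_0)\le\eta^{1+\gamma/2}$. By Lemma \ref{lem-coarse}, the $n$-regular parameters that are not good have measure at most $\eta^{\gamma/4}$. For good $\lam_0$ and $\lam_+^n\le t\le\eta$ we claim that
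\begin{equation}\label{eq-twojet}
\Prob\bigl(|u(\lam_0)|\le t,\ |u'(\lam_0)|\le n\eta\bigr)\le Ce^{cn}\,t\,\eta^{\gamma/2}.
\end{equation}
Let $\ell$ be least with $\lam_0^\ell\le\eta$. On this event, the first $\ell$ coefficients of $a$ and $b$ force $|u(\lam_0)|,|u'(\lam_0)|\le n^2\eta$, whatever the other coefficients are. Such initial coefficients have probability at most $T_{n^2\eta}(\lam_0)$. Given them, $|u(\lam_0)|\le t$ has probability at most $Ce^{cn}t/\eta$ by (\ref{eq-reg}). This proves (\ref{eq-twojet}).

Cover the good parameters by $O(1/\eta)$ intervals $[\lam_0-\eta,\lam_0+\eta]$ with good centers, and fix one of them. We \emph{retain} $f\in\Gk$ if, for all $r\in[\eta^B,n]$,
\begin{equation}\label{eq-retain}
\#\bigl\{g\in\Gk:\ |(f-g)(\lam_0)|\le r\eta^2,\ |(f-g)'(\lam_0)|\le n\eta/2\bigr\}\le r/\delta .
\end{equation}
The terms of degree $\ge n$ change values by $O(\eta^{B+2})$ and derivatives by $O(n\eta^{B+2})$. So by (\ref{eq-twojet}) the average over $f$ of the left side of (\ref{eq-retain}) is at most $Ce^{cn}\eta^{\gamma/4}r/\delta$. By Markov's inequality at dyadic values of $r$, all but $\eta^{\gamma/8}\#\Gk$ members are retained.

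\emph{Step 2: rescaling.} For $(x,y)\in\eta^2\Z\times\eta\Z$, consider the \emph{class} of retained $f$ with
$$
|f(\lam_0)-x|\le C_1\eta^2,\qquad|f'(\lam_0)-y|\le C_1\eta .
$$
Each $f$ lies in a bounded number of classes. Second derivatives are bounded, so if $C_1$ is large enough, any two retained members which satisfy (\ref{eq-tangent}) at some point of our interval lie in a common class. For $f$ in a fixed class, let $\tilde f$ be the Taylor polynomial of degree $d$ at $0$ of
$$
s\mapsto\eta^{-2}\bigl(f(\lam_0+\eta s)-x-y\eta s\bigr).
$$
Its coefficients are bounded, and the error on $[-1,1]$ is $O(\eta^{d-1})$.

We check that at most $r/\delta$ members $g$ of the class have $\|\tilde g-\tilde f\|\le r$, for $r\ge\delta$. For $r\ge\eta^B$ this follows from (\ref{eq-retain}). Let $\delta\le r<\eta^B$. If $g\ne f$ and $\|\tilde g-\tilde f\|\le r$, then $|f-g|\le Cr\eta^2$ on our interval. By Lemma \ref{lem-remez}(a) the order $i$ of $f-g$ satisfies $\lam_0^i\le Cr\eta^{-k_0}$, whence
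$$
m^{-i}\le\lam_0^{\alpha i}\le C(r\eta^{-k_0})^\alpha\le Cr\eta^4 .
$$
For $i<n+j$, at most $m^{j-i}\#\Gk$ members of $\Gk$ agree with $f$ below degree $i$. So the count is at most $\max(1,Cm^jr\eta^4\#\Gk)\le r/\delta$, as required.

\emph{Step 3: the fine scale.} If $f,g$ in the class satisfy (\ref{eq-tangent}) at $\lam_0+\eta s$, then
$$
|\tilde f(s)-\tilde g(s)|\le\eta^{-2}m^{-n}e^{cn}+C\eta^{d-1}\le\delta\eta^{\gamma/8}.
$$
Apply Lemma \ref{lem-rare} with $T=\eta^{-\gamma/8}$ and a small $\eps$, recalling that $\delta\ge\eta^{d-1}$, and sum over the classes. We find that the number of retained $f$ which satisfy (\ref{eq-tangent}) with another retained $g$ has average at most $\eta^{\gamma'}\#\Gk$ over our interval. Here $\gamma'>0$ depends only on $\gamma$ and $d$. This number is therefore at most $\eta^{\gamma'/2}\#\Gk$ outside a set of parameters of total measure $O(\eta^{\gamma'/2})$. Delete these $f$ and those not retained. For small $c$ the proposition follows.
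\end{proof}

\begin{proposition}\label{prop-orth}
In the setting of Proposition \ref{prop-delete}, let $\Xi\ge m^ne^{-cn/2}$. There are sets $\Gk_\lam\subset\Gk$, piecewise constant in $\lam\in G(n,j)$, with $\#(\Gk\setminus\Gk_\lam)\le e^{-cn}\#\Gk$, such that for all complex weights $p_f$,
$$
\int_{G(n,j)}\int_{\Xi/2\le|\xi|\le2\Xi}\Bigl|\sum_{f\in\Gk_\lam}p_f\,e(\xi f(\lam))\Bigr|^2d\xi\,d\lam\le C\,\Xi\sum_{f\in\Gk}|p_f|^2 .
$$
\end{proposition}

\begin{proof}
Put $h=m^{-n}e^{cn}$, $\eta=e^{-\kappa n}$ and $\ell=h/(8\eta)$. Then $\ell\le\eta^2$ and $\Xi h\ge e^{cn/2}$. Divide the line into intervals of length $\ell$. In each one that meets $G(n,j)$ choose $\lam_0\in G(n,j)$, and throughout that interval let $\Gk_\lam$ be the set remaining after the deletion at $\lam_0$.

Majorize the integral over this interval by inserting smooth cutoffs: $\chi((\lam-\lam_0)/\ell)$, supported in $|\lam-\lam_0|\le2\ell$, and $\psi(\xi/\Xi)$, supported in $\Xi/4\le|\xi|\le4\Xi$. Expand the square. The diagonal gives $C\ell\,\Xi\sum|p_f|^2$. For an off-diagonal term put $u=f-g$; there are two cases.

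If $|u'(\lam_0)|>\eta$, then $u'$ is comparable to $u'(\lam_0)$ on the support of the cutoff. All derivatives of $u$ are bounded and $\ell\le\eta^2$, so we may integrate by parts repeatedly in $\lam$, gaining a factor $O(1/(\Xi\eta\ell))$ each time. If $|u'(\lam_0)|\le\eta$, then $|u(\lam_0)|>h$, and $|u|\ge h-4\eta\ell=h/2$ on the support. In this case we integrate by parts in $\xi$. Either way, the double integral of $e(\xi u(\lam))$ is $O_A(\ell\,\Xi\,(\Xi h)^{-A})$ for every $A$.

Since $(\sum|p_f|)^2\le\#\Gk\sum|p_f|^2$ and $\#\Gk\le C^n$, the off-diagonal terms are negligible when $A$ is large. Sum over the $O(1/\ell)$ intervals.
\end{proof}

From now on $w$ is a fixed smooth even function with $0\le w\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.

\medskip

{\em Proof of Theorem~\ref{th-main}.} We first choose the weights. Let $K(x)=|m^{-1}\sum_{l=0}^{m-1}e(lx)|^2$ and $q=(K-t)/(1-t)$, with $t>0$ small. This is a real trigonometric polynomial of degree $m-1$ with $q(0)=1$ and $|q|\le1$. Since $K$ has finitely many zeros in $[0,1]$, we have $\int_0^1(t-K)_+=o(t)$. Hence
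$$
\int_0^1|q|=\frac{1/m-t+o(t)}{1-t}<\frac1m
$$
for small $t$. This strict inequality is the source of the gain. Fix such a $t$. By uniform approximation there are $L\ge m-1$, $\eps>0$ and $p(x)=\sum_{l=0}^Lp_le(lx)$ such that
\begin{equation}\label{eq-p}
|q|\le|p|^2,\qquad\sum_l|p_l|^2=e^{-3\eps}/m .
\end{equation}

With this $L$, fix $c$ as in Proposition \ref{prop-delete}. Let $\omega>0$ be a constant, much smaller than $c$, and set
$$
j=\lfloor\omega N\rfloor,\quad n=N-j,\quad\delta=m^{-N}e^{-\eps j},\quad\Omega=m^Ne^{2\eps j},\quad\Lambda=m^{-n}\Omega=m^je^{2\eps j}.
$$
We will show that $E=\{\lam\in I:g_N(\lam)>\delta\}$ has exponentially small measure.

Let $Q_\lam(\xi)=\prod_{i=n}^{N-1}q(\lam^i\xi)$. Expanding the product, we can write
$$
|\widehat{\nu_\lam^n}(\xi)|^2Q_\lam(\xi)=\sum_ub_u\,e(\xi u(\lam)),
$$
where $u$ runs over integer polynomials of degree less than $N$ and height less than $m$. Here $\sum|b_u|\le C^N$ and $b_0=m^{-n}(\int_0^1q)^j$. By (\ref{eq-p}), $\Omega|b_0|\le e^{-\eps j}$. For $\lam\in E$ and $u\ne0$ we have $\Omega|u(\lam)|\ge e^{\eps j}$. As $\widehat w$ decays faster than any power, it follows that, uniformly in $\lam\in E$,
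$$
\int w(\xi/\Omega)\,|\widehat{\nu_\lam^n}(\xi)|^2Q_\lam(\xi)\,d\xi=\Omega\sum_ub_u\widehat w(\Omega u(\lam))=o(1).
$$
Choose $\tau$ with $q>0$ on $[-\tau,\tau]$ and put $\Xi_0=\tau\lam_+^{-n}$. The integrand is nonnegative for $|\xi|\le\Xi_0$, and it is at least $\frac12$ on a fixed neighborhood of $0$. Therefore
\begin{equation}\label{eq-large}
\int_{\Xi_0\le|\xi|\le\Omega}|\widehat{\nu_\lam^n}(\xi)|^2\,|Q_\lam(\xi)|\,d\xi\ge C^{-1}\qquad\mbox{for all }\lam\in E.
\end{equation}

We now bound the left side from above, on average. For $\lam\in E$ the atoms of $\nu^n_\lam$ are $\delta$-separated, so
\begin{equation}\label{eq-sep}
\nu_\lam^n(B(x,r))\le3\Lambda r\qquad\mbox{for }r\ge1/\Omega .
\end{equation}
Let $n_0=\lfloor\log_m\Xi_0\rfloor$. This is at least a fixed multiple of $N$, independent of $\omega\le\frac12$. If $\omega$ is small, (\ref{eq-sep}) shows that every $\lam\in E$ is $n'$-regular for all $n_0\le n'\le n$. Hence
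$$
E_0=E\cap G(n,j)\cap\bigcap_{n_0\le n'\le n}G(n',0)
$$
differs from $E$ by a set of exponentially small measure.

To handle deleted points we use the following bound. If $\rho$ is a complex measure with $|\rho|(B(x,1/\Omega))\le H/\Omega$ for all $x$, then
\begin{equation}\label{eq-crude}
\int_{|\xi|\le2\Omega}|\widehat\rho\,|^2\le4\Omega\iint|\widehat w(4\Omega(x-y))|\,d|\rho|(x)\,d|\rho|(y)\le CH\,|\rho|(\R).
\end{equation}
Cover the range in (\ref{eq-large}) by $O(N)$ bands $\Xi/2\le|\xi|\le2\Xi$ with $\Xi_0\le\Xi\le\Omega$. We estimate the integral over $E_0$ of the contribution of each band.

\emph{Case 1: $\Xi\ge m^ne^{-cn/2}$.} For $f=a+\sum v_ix^i\in\Gk(n,j)$ put $p_f=\prod_ip_{v_i}$, so that $|p_f|\le1$. By (\ref{eq-p}),
$$
|\widehat{\nu_\lam^n}(\xi)|^2|Q_\lam(\xi)|\le\Bigl|m^{-n}\sum_{f\in\Gk(n,j)}p_f\,e(\xi f(\lam))\Bigr|^2 .
$$
By Proposition \ref{prop-orth}, the sum over $\Gk_\lam$ contributes at most
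$$
C\Omega m^{-n}(e^{-3\eps}/m)^j=Ce^{-\eps j}.
$$
By (\ref{eq-sep}) and (\ref{eq-crude}), the deleted terms contribute at most $C\Lambda(L+1)^{2j}e^{-cn}$.

\emph{Case 2: $\Xi<m^ne^{-cn/2}$.} Here we use only $|Q_\lam|\le1$. Let $n'$ be the largest integer with $(me^{-c/2})^{n'}\le\Xi$; then $n_0\le n'<n$. Proposition \ref{prop-orth} for $\Gk(n',0)$ splits $\nu_\lam^{n'}$ into a remaining part $\rho_1$ and a deleted part $\rho_2$. Write $\nu_\lam^n=\rho_1*\mu+\rho_2*\mu$, where $\mu$ is a probability measure. The first term contributes at most $C\Xi m^{-n'}\le Ce^{-cn'/2}$. The second is dominated by $\nu_\lam^n$ and has mass at most $e^{-cn'}$, so by (\ref{eq-crude}) it contributes at most $C\Lambda e^{-cn'}$.

For small $\omega$ all four bounds are exponentially small in $N$. By (\ref{eq-large}) so is $\Leb(E_0)$, and hence so is $\Leb(E)$. This proves (\ref{eq-main}).

Finally, let $\delta_N=m^{-N}e^{-\theta N}$. The functions $g_N$ are uniformly Lipschitz on $I$, so the $\delta_N/C$-neighborhood in $I$ of $\{g_N>2\delta_N\}$ lies in $\{g_N>\delta_N\}$. By (\ref{eq-main}), the set $\{g_N>2\delta_N\}$ can be covered by $Cm^N$ intervals of length $\delta_N$. The parameters lying in infinitely many of these sets form a set of dimension at most $\log m/(\log m+\theta)$. \qed

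\medskip

For Theorem \ref{th-explicit} we need to know that $\nu_\lam^n$ is equidistributed almost down to its mean spacing. Let $\phi$ be a smooth probability density supported in $[-1,1]$, and let $\phi_h(x)=h^{-1}\phi(x/h)$.

\begin{proposition}\label{prop-flat}
For every $\eps\in(0,1)$ there is $c'>0$ such that, for a.e.\ $\lam\in I$, the measure $\nu_\lam$ has a density $F$ satisfying $\|F(\cdot+t)-F\|_1\le|t|^{c'}$ for small $t$, and
$$
\|\nu_\lam^n*\phi_h-F\|_1\le e^{-c'n}\qquad\mbox{for $h=m^{-(1-\eps)n}$ and large $n$.}
$$
\end{proposition}

\begin{proof}
Exponential separation holds for a.e.\ $\lam$ by \cite[Theorem 1.8]{Ho}. For such $\lam$, Shmerkin \cite[Theorem 1.11 and Lemma 1.7]{Sh} proved that $\nu_\lam(B(x,r))\le C_{\lam,\zeta}\,r^{1-\zeta}$ for all $x$, $r$ and $\zeta\in(0,1)$. So a.e.\ $\lam$ is $n$-regular for all large $n$. We take $c\le\eps\log m$.

Define $\psi_l$ by $\widehat{\psi_l}(\xi)=w(2^{-l-1}\xi)-w(2^{-l}\xi)$, and let $n(l)$ be the largest integer with $(me^{-c/2})^{n(l)}\le2^l$. Apply Proposition \ref{prop-orth} with $j=0$ and $\Xi=2^l$, and then the Borel--Cantelli lemma. For a.e.\ $\lam$ and large $l$ we get $\nu_\lam^{n(l)}=\rho_1+\rho_2$, where $\|\rho_1*\psi_l\|_2^2\le e^{-cn(l)/4}$ and $\rho_2(\R)\le e^{-cn(l)}$. Since the supports are bounded and $\psi_l$ decays rapidly, there is $c''>0$ with
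\begin{equation}\label{eq-LP}
\|\mu*\psi_l\|_1\le2^{-c''l}
\end{equation}
for $\mu=\nu_\lam^{n(l)}$. Convolution with a probability measure preserves this bound. So it also holds for $\mu=\nu_\lam$ and for $\mu=\nu_\lam^n$ with $n\ge n(l)$. Summing (\ref{eq-LP}) for $\nu_\lam$ gives the density $F$ and its modulus of continuity in $L^1$.

Now split $(\nu_\lam^n-\nu_\lam)*\phi_h$ into dyadic frequency ranges. The frequencies below $\lam_+^{-n/2}$ contribute $O(\lam_+^{n/2})$ in $L^1$, because $\nu_\lam$ is obtained from $\nu^n_\lam$ by displacements of size $O(\lam^n)$. For $\lam_+^{-n/2}\le2^l\le m^{(1-\eps/2)n}$ we have $n(l)\le n$, and (\ref{eq-LP}) applies. For larger $l$ use $\|\psi_l*\phi_h\|_1\le C/(2^lh)$. The total is exponentially small, and so is $\|F*\phi_h-F\|_1$.
\end{proof}

{\em Proof of Theorem~\ref{th-explicit}.} The idea is that the low order terms of a polynomial move much faster with $\lam$ than the high order terms. So one well placed choice of the former sweeps across a region which the latter almost fill. We iterate this observation.

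Let $I=[\lam_1,\lam_2]\subset(\frac12,0.668)$ and $\chi=\log(1/\lam_2)$. Since $I$ can be taken short, it suffices to treat $\sigma<\sqrt{\chi\log3}$. Let $\Bk_k$ be the set of $\{0,\pm1\}$ polynomials of degree less than $k$ with constant term $1$, and let $\Bk_k(\lam)$ be the set of their values at $\lam$. By \cite{ShS}, no power series with such coefficients has a double zero in $I$. By compactness there is $\tau>0$ such that
\begin{equation}\label{eq-trans}
u\in\Bk_k,\ \lam\in I,\ |u(\lam)|\le\tau\quad\Longrightarrow\quad|u'(\lam)|\ge\tau .
\end{equation}
For a set $G\subset I$, consider the following statement.

\smallskip
\noindent $S(\sigma)$: \emph{there are $t\in(0,\tau/2]$ and $c_1>0$ such that, for all large $k$ and every $C^1$ function $x$ on $I$ with $|x|,|x'|\le t$,}
$$
\Leb\bigl\{\lam\in G:\ \mathrm{dist}(x(\lam),\Bk_k(\lam))>e^{-\sigma k}\bigr\}\le e^{-c_1k}.
$$

Put $\Phi(\sigma)=(\sigma+\chi)/(1+\sigma/\log3)$. We will prove that $S(\sigma)$ holds for $\sigma<\log2$, and that
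\begin{equation}\label{eq-step}
S(\sigma)\ \Longrightarrow\ S(\sigma')\qquad\mbox{whenever }\sigma>\log(1/\lam_1)\mbox{ and }\sigma'<\Phi(\sigma).
\end{equation}
Since $\Phi(\sigma)>\sigma$ for $\sigma<\sqrt{\chi\log3}$, finitely many steps take us past any such $\sigma$. These steps use finitely many properties that hold for a.e.\ $\lam$. We let $G$ be a set on which they hold with uniform constants; countably many such sets cover almost all of $I$. Taking $x=0$ and applying the Borel--Cantelli lemma then proves the theorem.

\emph{The start.} Apply Proposition \ref{prop-flat} with $m=2$. We have $2F=F_0+F_1$, where $F_0(y)=\lam^{-1}F(y/\lam)$ and $F_1(y)=F_0(y-1)$. The sets $\{F_0>0\}$ and $\{F_1>0\}$ each have measure $\lam\Leb\{F>0\}$. As $2\lam>1$, they overlap in a set of positive measure. Hence $\int\min(F_1(y),F_0(y-x))\,dy$ is bounded below for all small $|x|$.

The distributions of $a(\lam)$, $a\in\Ak_k$, conditioned on $a(0)=0$ and on $a(0)=1$, converge in $L^1$ to $F_0$ and $F_1$ after smoothing at a scale $O(2^{-(1-\eps)k})$. So for large $k$, every small $x$ is within $O(2^{-(1-\eps)k})$ of some $a(\lam)-b(\lam)$ with $a(0)=1$ and $b(0)=0$. This gives $S(\sigma)$ for $\sigma<\log2$.

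\emph{Proof of (\ref{eq-step}).} Let $\eps$ be small, and put
$$
h=e^{-\sigma k},\qquad n=\Bigl\lceil\frac{\sigma k}{(1-\eps)\log3}\Bigr\rceil,\qquad r=r(\lam)=A\lam^{-k}h,
$$
where $A$ is a large constant. Note that $r$ is exponentially small. Let $W(\lam)$ be the set of values at $\lam$ of all $\{0,\pm1\}$ polynomials of degree less than $n$. Call an interval of length $r$ \emph{full} if all of it, except for a proportion $e^{-c_2k}$, lies within $h$ of $W(\lam)$. Full intervals lie in $[-4,4]$.

We claim that if $c_2$ is small, then for a.e.\ $\lam$ and large $k$ there are disjoint full intervals of total length at least some $c_3>0$. Up to a translation, $W(\lam)$ is the support of $\nu_\lam^n$ for $m=3$. Let $Z$ be the set of points at distance more than $h$ from this support. Partition the line into intervals $V$ of length $r$, and let $F_V$ be the mean over $V$ of the density $F$ for $m=3$. The smoothed measure in Proposition \ref{prop-flat} vanishes on $Z$, so
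$$
\sum_VF_V\,\Leb(Z\cap V)\le e^{-c'n}+2r^{c'} .
$$
Thus the intervals that are not full have total $\nu_\lam$-measure $o(1)$. The claim follows, since $\nu_\lam$ is absolutely continuous.

Now let $|x|,|x'|\le t/2$. Apply $S(\sigma)$ to the functions $x(\lam)-\lam^ky$ with $|y|\le4$, and use Fubini's theorem. For all $\lam_0\in G$ outside a set of measure $O(e^{-c_1k})$, the values $y$ for which the approximation fails have measure less than $c_3/2$. For each such $\lam_0$ we can therefore find a full interval $V$, a point $y_0$ in its middle half, and $u\in\Bk_k$ with
$$
|x(\lam_0)-\lam_0^ky_0-u(\lam_0)|\le h .
$$
Cover these parameters by $O(1/h)$ intervals $J\subset I$ of length at most $h$, each containing one such $\lam_0$. On $J$ consider
$$
y(\lam)=\lam^{-k}\bigl(x(\lam)-u(\lam)\bigr).
$$
There $|x-u|\le C\lam_0^k$, so $|u|\le\tau$, and (\ref{eq-trans}) gives $|x'-u'|\ge\tau/2$. Consequently $C^{-1}\lam_0^{-k}\le|y'|\le C\lam_0^{-k}$ on $J$, with $C$ independent of $A$. By the upper bound, $y(J)\subset V$ if $A$ is large enough. By the lower bound, $y(\lam)$ is within $h$ of $W(\lam_0)$ for all $\lam\in J$ outside a set of measure $O(he^{-c_2k})$.

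For these $\lam$ there is a $\{0,\pm1\}$ polynomial $v$ of degree less than $n$ with $|y(\lam)-v(\lam_0)|\le h$, and hence $|y(\lam)-v(\lam)|\le Ch$. That is,
$$
|x(\lam)-u(\lam)-\lam^kv(\lam)|\le Ce^{-(\sigma+\chi)k},
$$
and $u(\lam)+\lam^kv(\lam)\in\Bk_{k+n}(\lam)$. The excluded parameters have exponentially small total measure. The sets $\Bk_N$ increase with $N$, and the values $k+n$ have bounded gaps. So $S(\sigma')$ follows when $\eps$ is small enough. \qed

\medskip

{\em Proof of Theorem~\ref{th-lehmer}.} We use the classical pigeonhole construction of polynomials with a multiple zero; compare \cite{BV}. Let $m=2$ and $\lam_0=1/\beta$. For $a\in\Ak_N$, the numbers $\beta^Na(\lam_0)$ and $\beta^Na'(\lam_0)$ lie in $\Z[\beta]$. Under the embedding that sends $\beta$ to a conjugate $\beta_l$, their moduli are at most $N^2\max(1,|\beta_l|)^N$. Taken together, the embeddings map $\Z[\beta]$ onto a lattice. So the pair $(a(\lam_0),a'(\lam_0))$ takes at most $U=CN^{4D}M^{2N}$ values.

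By the Cauchy--Schwarz inequality, there are at least $4^N/U-2^N\ge4^N/(2U)$ pairs $a\ne b$ for which $a-b$ has a double zero at $\lam_0$. For each of them $|a(\lam)-b(\lam)|\le C|\lam-\lam_0|^2$ near $\lam_0$. Apart from finitely many parameters, the pair is therefore counted by $R_2(s,\lam,2^N)$ on an interval of length at least $c\,2^{-N/2}$. Hence
$$
\int_IR_2(s,\lam,2^N)\,d\lam\ge2^{-N}\cdot\frac{4^N}{2U}\cdot c\,2^{-N/2},
$$
which is the stated bound. \qed

\end{document}
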